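\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\SV}{\mathrm{SV}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\newcommand{\ru}[1]{\lceil #1\rceil}

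\title[Segre-Veronese varieties with two degrees at least three]{Non-defectivity of Segre-Veronese varieties with two degrees at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dimension of every secant variety of a Segre-Veronese variety two of whose degrees are at least three. The other degrees, the dimensions and the number of factors are arbitrary, and the only defective cases are the unbalanced ones. The proof combines the Horace method with a degeneration to elliptic scrolls.
\end{abstract}

\maketitle

\section{Introduction}

Partially symmetric tensors of rank one form a \emph{Segre-Veronese variety}, and those of border rank at most $s$ form its $s$-th secant variety. A count of parameters predicts the dimension of the latter, and the variety is \emph{defective} when the prediction fails for some $s$. For one factor, the defective cases were classified by J.~Alexander and A.~Hirschowitz \cite{AH}. For products of projective lines, they were classified by A.~Laface and E.~Postinghel \cite{LP}.

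Building on work of H.~Abo and M.~C.~Brambilla \cite{AB13}, F.~Galuppi and A.~Oneto \cite{GO} proved that there are no defective cases with two factors, both of degree at least three. These four authors then treated any number of factors, all of degree at least three \cite[Theorem 1.1]{ABGO}. E.~Ballico \cite{Ba} obtained this independently. He also allowed factors of degree two, provided that two factors of largest dimension have degree at least three.

Factors of low degree and large dimension are harder; see M.~Dole\v{z}\'alek and N.~Ken \cite{DK} for bidegree $(1,2)$. A very large factor of degree one causes the \emph{unbalanced} defects found by M.~V.~Catalisano, A.~V.~Geramita and A.~Gimigliano \cite{CGG}. Even for a single factor of degree one, \cite[Theorem 1.2]{ABGO} leaves an interval of values of $s$ undecided, and so does the general bound of A.~Taveira Blomenhofer and A.~Casarotti \cite{BC}. Our goal is to remove every assumption on all but two of the degrees.

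Let $\bfn=(n_1,\dots,n_k)$ and $\bfd=(d_1,\dots,d_k)$ be tuples of positive integers. We write $\SV_\bfn^\bfd$ for $\p^{n_1}\times\dots\times\p^{n_k}$ embedded by $\oo(\bfd)$, and we set $|\bfn|=\sum n_i$ and $N_{\bfn,\bfd}=\prod\binom{n_i+d_i}{d_i}$. The variety is \emph{$s$-defective} if its secant variety $\sigma_s(\SV_\bfn^\bfd)$ has dimension less than $\min\{N_{\bfn,\bfd},s(|\bfn|+1)\}-1$.

\begin{theorem}\label{main}
Let $k\ge2$ and $d_1,d_2\ge3$. Then $\SV_\bfn^\bfd$ is $s$-defective if and only if there is an index $i$ with $d_i=1$ such that
\begin{equation}\label{unb}
N_i-|\bfn|+n_i<s<\min\{n_i+1,N_i\},\qquad\text{where } N_i=\frac{N_{\bfn,\bfd}}{n_i+1}.
\end{equation}
In that case $\dim\sigma_s(\SV_\bfn^\bfd)=s(n_i+1+N_i-s)-1$.
\end{theorem}

We call $\SV_\bfn^\bfd$ \emph{unbalanced} if \eqref{unb} has a solution. Theorem~\ref{main} contains the non-defectivity statements of \cite{ABGO,Ba} recalled above, and it closes the interval left in \cite[Theorem 1.2]{ABGO}. The hypothesis cannot be weakened to $d_1\ge3$ and $d_2\ge2$, because $\p^1\times\p^1$ is defective in bidegree $(2a,2)$ for every $a$.

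The main new tool, presented in Section~\ref{sec:lin}, deals with factors of degree one. By rescaling along a general cuspidal germ of curve, we degenerate the product of the other factors to a scroll over an elliptic curve without losing any section. The problem then becomes one about semistable vector bundles. Large factors of degree two are treated in Section~\ref{sec:quad}, with the help of L.~Lov\'asz's theorem on independent lines. Section~\ref{sec:proof} completes the induction.

A variety with non-degenerate Gauss map whose $s$-th secant variety has dimension $s(|\bfn|+1)-1$ is $(s-1)$-identifiable, by A.~Massarenti and M.~Mella \cite[Theorem 1.5]{MM}. As in \cite{ABGO}, we deduce the following.

\begin{corollary}
Let $d_1,d_2\ge3$ and assume that $\SV_\bfn^\bfd$ is not unbalanced. Then the generic rank is $\ru{N_{\bfn,\bfd}/(|\bfn|+1)}$, and $\SV_\bfn^\bfd$ is $(s-1)$-identifiable whenever $s(|\bfn|+1)\le N_{\bfn,\bfd}$.
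\end{corollary}

We do not obtain the full classification: multidegrees with at most one entry larger than two are not treated here. In particular, we answer the following question of \cite{ABGO} only when two degrees are at least three.

\begin{question*}
Must a defective Segre-Veronese variety with five or more factors be unbalanced?
\end{question*}

\section{Tools and Background}\label{sec:tools}

The ground field $\Bbbk$ is algebraically closed of characteristic zero. For a linear system $W$ on a variety of dimension $n$, let $\rho_W(s)$ be the number of conditions imposed by $s$ general double points. By Terracini's lemma, $W$ is not $s$-defective exactly when $\rho_W(s)=\min\{\dim W,s(n+1)\}$. To prove this for all $s$, it suffices to consider the two \emph{critical} values obtained by rounding $\dim W/(n+1)$. Conditions \emph{kill} $W$ if only $0$ satisfies them. General simple points are independent until they kill $W$.

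We say that $W$ \emph{degenerates} to $\overline W$ if, after a formal substitution of variables depending on a parameter $\tau$, it tends to $\overline W$ in the Grassmannian as $\tau\to0$. The chain rule and semicontinuity give $\rho_W\ge\rho_{\overline W}$, also after taking the product with another variety.

\begin{notation}\label{not}
We write $\p^q_d$ for a factor $\p^q$ of degree $d$. It is \emph{linear} if $d=1$, in which case we omit the subscript, and \emph{quadratic} if $d=2$. For $Y=\SV_\bfn^\bfd$ we put $N(Y)=N_{\bfn,\bfd}$ and $\delta(Y)=\sum d_i$, and $L$ denotes $\oo(\bfd)$. Let $\cC$ be the class of Segre-Veronese varieties with at least two degrees $\ge3$. Given
\[
X=Y_0\times\p^{m_1}\times\dots\times\p^{m_h},\qquad 1\le m_1\le\dots\le m_h=m,
\]
we set $Y_i=Y_0\times\p^{m_1}\times\dots\times\p^{m_i}$ and
\[
g_i=\dim Y_i,\quad g=g_0,\quad P_i=\prod_{j\le i}(m_j+1),\quad P=P_h,\quad \ell=\sum m_j,\quad \nu=g+\ell+1.
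\]
\end{notation}

Every $Y\in\cC$ of dimension $n$ satisfies
\begin{equation}\label{size}
N(Y)\ge16(n-1)\ge8n,\qquad 4N(Y)>10\delta(Y)+16n-29.
\end{equation}
Indeed, this holds for $\p^1_3\times\p^1_3$, and it persists when we raise a degree, raise a dimension or add a factor. If $Y$ has no linear factor, then $N(Y)\ge4n^2$, because $\binom{p+3}3\ge(p+1)^2$ and $\binom{p+2}2\ge(1+p/2)^2$.

The initial cases of our induction are known.

\begin{theorem}[\cite{GO,LP}]\label{base}
If $X\in\cC$ has exactly two factors, or is a product of projective lines, then $X$ is not defective.
\end{theorem}

We use the splitting technique of \cite{AOP} and \cite[Section 4]{ABGO} in the following form. Let $W_0,\dots,W_m$ be linear systems on $Y$, called \emph{layers}. Consider the sections $\sum v_jf_j$, with $f_j\in W_j$, on a $\p^m$-bundle with fibre coordinates $v_j$. Such a section is singular at the $j$-th coordinate point over $y$ if and only if $f_j$ is singular at $y$ and the other $f_i$ vanish there. Hence, for $s=\sum s_j$,
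\begin{equation}\label{split}
\rho(s)\ge\sum_j\min\{\dim W_j,\ \rho_{W_j}(s_j)+s-s_j\}.
\end{equation}

\begin{remark}\label{rem:unb}
By \eqref{size}, only the largest linear factor $\p^m$ of $X\in\cC$ can satisfy \eqref{unb}. Write $X=Y\times\p^m$, $N=N(Y)$ and $n=\dim Y$, and suppose that $m+1\ge N-n$. Then \eqref{split} gives the expected value if $s\le N-n$ or $s\ge\min\{m+1,N\}$. For the other values it gives $\rho(s)\ge s(m+1+N-s)$. This is an equality, because the secant variety consists of $(m+1)\times N$ matrices of rank at most $s$. So Theorem~\ref{main} holds for $X$.

If $m+1<N-n$, both critical values exceed $m$. It therefore remains to show that \emph{$X$ is not $s$-defective for critical $s>m$}.
\end{remark}

The next lemma goes back to B.~\AA dlandsvik \cite{Ad}.

\begin{lemma}[{Stationarity lemma, \cite[Section 3]{BC}}]\label{stat}
Let $Y$ be a Segre-Veronese variety. Let $T_s\subset H^0(L)^*$ be the span of $s$ general affine tangent spaces, and let $U$ be a fixed subspace. If $T_s\cap U\ne0$ and $T_s\ne H^0(L)^*$, then $\dim(T_{s+1}\cap U)>\dim(T_s\cap U)$.
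\end{lemma}

Take for $U$ a tangent space and put $n=\dim Y$. The increments of $\rho$ strictly decrease from the moment they drop below $n+1$ until they vanish. Therefore
\begin{equation}\label{bc}
\begin{gathered}
\rho(s)\ge\min\Big\{N(Y),\,s(n+1)-\tbinom n2\Big\},\\
\rho(s)=s(n+1)\quad\text{if } s(n+1)+\tbinom n2\le N(Y).
\end{gathered}
\end{equation}

We also need a variant of the toric bound of A.~Laface, A.~Massarenti and R.~Rischter \cite{LMR}.

\begin{lemma}\label{borel}
Let $Y=\SV_\bfn^\bfd$ and $N_{\max}=N(Y)\max_i\frac{n_i}{n_i+d_i}$. A general double point imposes $|\bfn|+1$ conditions on every $W\subset H^0(L)$ with $\dim W>N_{\max}$.
\end{lemma}
\begin{proof}
The counterexamples form a closed invariant subset of a Grassmannian, so we may assume that $W$ is Borel-fixed. Then $W$ is spanned by monomials, and for each factor one of them involves the last variable of that factor. So, in a suitable affine chart, $W$ contains $1$ and all the coordinates.
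\end{proof}

The following is the differential Horace method of \cite{AH}; compare \cite[Theorem 1.1]{AB13}. The $\epsilon$ points in (b) lie on $D$, so they need not be general in $X$, and we will verify that condition directly.

\begin{lemma}\label{horace}
Let $D$ be a smooth irreducible divisor on a smooth $n$-fold $X$.

\textup{(1)} On any linear system $V$, the number of conditions imposed by $\epsilon$ general double points is at least $\min\{\epsilon,\dim V|_D\}$ plus the number imposed on $V(-D)$ by $\epsilon$ general double points of $D$.

\textup{(2)} Let $X$ be a Segre-Veronese variety, let $D$ be a hyperplane of a nonlinear factor, and put $N_D=N(D)$ and $N'=h^0(L-D)$. Assume that:
\begin{enumerate}
\item[(a)] $D$ is not $t$-defective;
\item[(b)] $u$ general double points of $X$ and $\epsilon$ general double points of $D$ are independent on $L-D$;
\item[(c)] $u$ general double points kill $L-2D$.
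\end{enumerate}
Then $t$ double points with general support on $D$, together with $u+\epsilon$ general double points, impose at least $\min\{N_D,nt+\epsilon\}+\min\{N',t+n\epsilon+(n+1)u\}$ conditions on $L$.
\end{lemma}
\begin{proof}
(1) Let $x$ be a local equation of $D$ and let $y$ denote coordinates along $D$. Choose a basis of $V$ made of sections $f$ with independent restrictions to $D$ and of sections $xh$. Put the points at $y=p_i$, $x=\tau$. Use the functionals $\tau^{-3/2}(1-\tau\partial_x)$, $\partial_x$, $\tau^{-1}\partial_y$, and multiply each $f$ by $\tau^{3/2}$. As $\tau\to0$ the matrix becomes block diagonal, with blocks $(f(p_i))$ and $(h(p_i),\partial_yh(p_i))$.

(2) Apply (1) to the sections singular at the $t$ points of $D$ and at $u$ general points. By (c), the system left in (b) restricts injectively to $D$, so general points of $D$ impose the expected number of conditions on it.
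\end{proof}

For a critical $s$, the \emph{standard triple} is defined by $(n+1)s-N'=nt+\epsilon$, $0\le\epsilon<n$ and $u=s-t-\epsilon$. It satisfies
\begin{equation}\label{triple}
t+n\epsilon+(n+1)u=N',\qquad \rd{N_D/n}-1\le t\le N_D/n+1.
\end{equation}
If (a), (b) and (c) hold for it, then $X$ is not $s$-defective.

\section{Elliptic scrolls and factors of degree one}\label{sec:lin}

Let $C$ be the elliptic curve $\eta^2=\xi^3+1$. A \emph{scroll} is $\p(\cG)$ with the linear system $H^0(\cG)$, where $\cG$ is a sum of line bundles of positive degree on $C$. Its \emph{degree} is $\deg\cG=h^0(\cG)$. We freely use M.~Atiyah's classification of bundles on $C$ \cite{At}. The first lemma is in the spirit of Hirschowitz's theorem on tensor products of general bundles, which I.~Choe and G.~Hitching applied to secant varieties \cite{CH}. Here and below, the longer arithmetic is postponed to Appendix~\ref{app}.

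\begin{lemma}\label{ell}
Let $\cG=\cL_1\oplus\dots\oplus\cL_n$ have degree $N$. Let $s\ge M\ge2$, $w=N-s$ and $b=\ru{w/n}$. Assume that $\deg\cL_j\ge b$ for all $j$ and, if $n\nmid w$, that equality holds for at most $nb-w$ indices. Then $\p(\cG)\times\p^{M-1}$ is not $s$-defective.
\end{lemma}
\begin{proof}
The $s$ points, lying over $t_1,\dots,t_s\in C$, define elementary transformations $\cG'\subset\cG$ and $\cF\subset\oo^M$ of colength $s$. A local section $\sum c_{jl}(t)x_jv_l$ is singular at the first coordinate point over $t=0$ if and only if $t^2$ divides $c_{11}$ and $t$ divides all $c_{1l}$ and $c_{j1}$. So the sections singular at the $s$ points form $H^0(\cG'\otimes\cF)$. We must show that $H^0$ or $H^1$ of this bundle vanishes.

We claim that $\cG'$ is semistable. The Quot scheme of quotients of length $s$ is irreducible, so it suffices to embed in $\cG$ one semistable bundle $\cE$ of rank $n$ and degree $w$. If $n\mid w$, take a sum of line bundles. Otherwise any $\cE$ will do. Indeed, $\cE^*\otimes\cL_j$ is globally generated if $\deg\cL_j>b$. If $\deg\cL_j=b$, it has $nb-w$ sections. They generate a subsheaf of rank $nb-w$, because an indecomposable bundle of slope less than one has no more sections than its rank. So we can choose generically independent maps $\cE\to\cL_j$ one at a time, starting with the summands of degree $b$. The same argument shows that $\cF$ is semistable. The vanishing follows unless $w/n=s/M$.

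Assume that $w/n=s/M$ and let $c=\gcd(M,s)$. Specializing the points of $\p^{M-1}$ to $c$ independent subspaces splits $\cF$ into $c$ stable bundles $\cF_I$, where $|I|=s/c$ and $\det\cF_I^*=\oo(\sum_{i\in I}t_i)$. If $n\mid w$, we split $\cG'$ as well, and the tensor product becomes a sum of nontrivial line bundles of degree zero.

If $n\nmid w$, it suffices to show that $\det\cF_I^*$ is not the determinant of a Jordan--H\"older factor of $\cG'$. There are at most $n/2$ factors, and the hypothesis gives $s\ge n$. For $c\ge2$, a coincidence for general points would hold by symmetry for all $\binom s{s/c}\ge s$ subsets $I$, which is impossible. For $c=1$ we have $\det\cF^*=\det\cG\otimes(\det\cG')^{-1}$. The coincidence is then a closed condition on $\cG'$, and it fails for the twist of $\cE$ by a general line bundle of degree zero.
\end{proof}

A scroll has \emph{type} $\alpha$ if $\cG=\cA\oplus\cG_1$, where $\cG_1$ is a sum of line bundles of degree $\alpha$ and $\cA$ is a line bundle of degree at least $\alpha+2$.

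\begin{lemma}\label{prod}
Let $S$ be a scroll of dimension $n$, degree $N$ and type $\alpha\ge2$. If $2\le\beta\le\min\{(b+1)\alpha,N-n\alpha\}$, then $S\times\p^b$ degenerates to a scroll of type $\beta$.
\end{lemma}
\begin{proof}
Let $\cK$ be a sum of $b$ general line bundles of degree $-\alpha$. A general map embeds it in $\oo^{b+1}$ with an invertible quotient $\cQ$ of degree $b\alpha$. The subbundles $\cG_1$ and $\cK$ define a section of $S\times\p^b\to C$. The order of vanishing along this section filters $\cG\otimes\oo^{b+1}$, with quotients
\[
\cA\otimes\cQ,\qquad(\cA\otimes\cK)\oplus(\cG_1\otimes\cQ),\qquad\cG_1\otimes\cK.
\]
None of them has $H^1$, and the last has no sections. Multiplying the normal coordinates by $\tau$, we obtain the scroll of $\cA'\oplus\bigoplus\cL_j$. Here $\cA'=\cA\otimes\cQ$ has degree at least $\beta+2$, and each $\cL_j$ has degree $N-n\alpha$ or $(b+1)\alpha$.

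Choose disjoint reduced divisors $D_j$ with $\deg\cL_j(-D_j)=\beta$, and maps $\cL_j(-D_j)\to\cA'$ with no zero on $D_j$. They make $\bigoplus\cL_j(-D_j)$ a subbundle of corank one of $\cA'\oplus\bigoplus\cL_j$. Rescaling along the corresponding section gives a scroll of type $\beta$.
\end{proof}

Now we produce scrolls. Let $y,z,x_2,\dots,x_{n-1}$ be formal coordinates at a point of $\mathbb A^n$, and put $x_1=z^2-y^3$. For $i=0,2,3,\dots$, let $\mu_i=y^{i/2}$ if $i$ is even and $\mu_i=y^{(i-3)/2}z$ if $i$ is odd. Every power series has a unique expansion in the monomials $\mu_ix_1^{k_1}\cdots x_{n-1}^{k_{n-1}}$. For $\alpha=(\alpha_1,\dots,\alpha_{n-1})$ with all $\alpha_j\ge2$, set
\[
\cB(e;\alpha)=\{\mu_i: i\le e\}\cup\{\mu_ix_j: i\le\alpha_j\}.
\]
This set has $e+\sum\alpha_j$ elements. An integer in place of $\alpha$ stands for a constant tuple.

We call $\cB=\cB(e;\alpha)$ \emph{admissible} if $e\ge\alpha_1+6$ and $e>2\alpha_j$ for all $j$. In that case we give $\mu_i$ the weight $i$ and $x_j$ the weight $\omega_j=e-\alpha_j+\frac12$. Then $\omega_1>6$, and $\cB$ consists exactly of the monomials of weight less than $e+1$.

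A space $W$ of polynomials \emph{covers} $\cB$ if, for some centre and some formal coordinates, it projects onto the span of $\cB$. This is an open condition on a finite jet of the coordinates. A Segre-Veronese variety \emph{covers $\cB$ with $a$ double points} if $a$ general double points are independent and the sections singular there cover $\cB$ in an affine chart.

\begin{lemma}\label{four}
Every $Y\in\cC$ covers $\cB(10;4)$. It does so with $a$ double points if
\begin{equation}\label{B}
(a+3)(\dim Y+1)+2<N(Y)-N_{\max}.
\end{equation}
\end{lemma}
\begin{proof}
Let $y$ and $y+z$ be affine coordinates on two factors of degree $\ge3$, and let $x_2,\dots,x_{n-1}$ be the remaining affine coordinates. The sections $y^i(y+z)^j$ with $i,j\le3$ span a space containing all monomials in $y,z$ of degree $\le3$, and also elements with lowest terms $y^4$, $y^3z$, $y^2z^2$ and $y^5$. These account for all monomials $y^iz^j$ with $2i+3j\le10$, which have the same span as the $\mu_i$ and $\mu_ix_1$ in $\cB(10;4)$. For $j\ge2$, the monomials $x_j,x_jy,x_jz,x_jy^2$ are sections.

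After imposing these $4n+6$ conditions and $a-1$ double points, there remain $N(Y)-(a+3)(n+1)-2$ sections. So Lemma~\ref{borel} gives the second statement.
\end{proof}

\begin{lemma}\label{deg}
Let $\cB=\cB(e;\alpha)$ be admissible. If $W$ covers $\cB$ and $\dim W=|\cB|$, then $W$ degenerates to the scroll $S(e;\alpha)$ of $\oo(e\infty)\oplus\bigoplus\oo(\alpha_j\infty)$. The substitution depends only on $\cB$ and on the coordinates.
\end{lemma}
\begin{proof}
Expand the elements of $W$ over $\Bbbk[[\tau]]$, using $x_1-\tau^6$ in place of $x_1$. At $\tau=0$ this is the original expansion. So $W\otimes\Bbbk[[\tau]]$ has a basis in which each element is a member of $\cB$ plus terms of weight at least $e+1$. For $(\xi,\eta)\in C$, substitute
\[
y=\tau^2\xi,\qquad z=\tau^3\eta\,(1+\tau^{\omega_1-6}\zeta_1/\eta^2)^{1/2},\qquad x_j=\tau^{\omega_j}\zeta_j\quad(j\ge2).
\]
Then $x_1-\tau^6=\tau^{\omega_1}\zeta_1$, so the order in $\tau$ of each monomial is its weight. After rescaling, the basis tends to the functions $\mu_i(\xi,\eta)$ with $i\le e$ and $\mu_i(\xi,\eta)\zeta_j$ with $i\le\alpha_j$. They form a basis of the linear system of $S(e;\alpha)$.
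\end{proof}

The key point is that all surplus sections can be absorbed by the first summand.

\begin{lemma}[Absorption lemma]\label{abs}
Let $W$ be a space of polynomials of degree at most $\delta$ that covers an admissible $\cB(e;\alpha)$, and let $k=\dim W-|\cB(e;\alpha)|>0$. If $e+2k>2\delta$, then $W$ covers $\cB(e+1;\alpha)$.
\end{lemma}
\begin{proof}
Take a general centre and general coordinates. Let $\mathfrak a$ be one of the finitely many subspaces of power series that appear below. The map from $W$ to power series modulo $\mathfrak a$ has locally constant rank as the coordinates vary. Its derivative therefore sends the kernel into the image, that is,
\begin{equation}\label{first}
\theta(W\cap\mathfrak a)\subset W+\mathfrak a\qquad\text{for every derivation }\theta.
\end{equation}
Let $v$ be the weighted order and let $K=W\cap\{v\ge e+1\}$, so that $\dim K=k$. Suppose that $\mu_{e+1}$ occurs in no element of $K$. Then $v\ge e+\frac32$ on $K$.

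Put $c_j=\ru{\omega_j}-1$, $\theta_1=\mu_{c_1-3}\partial_z$, and $\theta_j=\mu_{c_j}\partial_{x_j}$ for $j\ge2$. As long as $\omega_1>6$, respectively $\omega_j>2$, the derivation $\theta_j$ lowers weights by at most $\omega_j-c_j\in(0,1]$. It acts on initial forms as a nonzero multiple of $\mu_{c_j}\partial/\partial x_j$. If some $f\in K$ had order $e+\frac32$, its initial form would involve some $x_j$, and $\theta_jf$ would have order $e+1$. By \eqref{first}, some element of $W$ would have order $e+1$, a contradiction. Hence $v\ge e+2$ on $K$.

We now lower the weights continuously, one at a time: first $\omega_1$ to $6$, then the other $\omega_j$ to $2$. At this stage $v$ is the usual weighted order in $y,z,x_2,\dots,x_{n-1}$, and we finally lower the weight of $z$ from $3$ to $2$. Throughout this process, elements of $W$ of order at least $e+1$ lie in $K$.

We claim that $v\ge e+2$ on $K$ throughout. This condition is closed. If it could not be continued past some moment, then some $f\in K$ would have an initial form of weight $e+2$ involving the variable being lowered. Apply $\theta_j$ if this variable is $x_j$, and $y\partial_z$ if it is $z$. The result has order in $[e+1,e+2)$. By \eqref{first}, the same is true of some element of $W$. This element lies in $K$, a contradiction.

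So every element of $K$ has multiplicity greater than $j=\ru{e/2}$. Let $\Phi_i$ be the space of leading forms of degree $i$ of $W$. An element of multiplicity $j$ with no term $y^j$ has order at least $2j+1$ for the original weights, so it would lie in $K$. Hence $\dim\Phi_j\le1$. By \eqref{first}, the partial derivatives of $\Phi_{i+1}$ lie in $\Phi_i$, so $\dim\Phi_i\le1$ for all $i\ge j$. Since $\Phi_i=0$ for $i>\delta$, we get $k\le\delta-j$, against the hypothesis.
\end{proof}

For the rest of this section $X$ is as in Notation~\ref{not}, with $Y_0\in\cC$ and $N=N(Y_0)$.

\begin{lemma}\label{red}
Suppose that $Y_0$ covers an admissible $\cB(e_0;\alpha)$ with $a$ double points. Let $e=N-a\nu-\sum\alpha_j$ and suppose that $\cB(e;\alpha)$ is admissible. Assume either that $a\ell\ge\delta(Y_0)$, or that $\ell\ge g$ and all $\alpha_j\le4$. If $S(e;\alpha)\times\prod\p^{m_i}$ is not $s_1$-defective, then $X$ is not $(s_1+aP)$-defective.
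\end{lemma}
\begin{proof}
We have $e+2a\ell\ge2\delta(Y_0)$. This is clear in the first case. In the second, $2\ell\ge\frac45\nu$ and $e\ge8$, so \eqref{size} gives
\[
e+2a\ell\ge\tfrac45(N-4g+4)+\tfrac85>2\delta(Y_0)-1.
\]
By repeated use of Lemma~\ref{abs}, $Y_0$ covers $\cB(e;\alpha)$ with $a$ double points. The kernel of the projection has dimension $a\ell$.

Place $a$ general points over each of the $P$ coordinate points of $\prod\p^{m_i}$. As in \eqref{split}, the sections singular there form a sum of $P$ layers. Each layer is defined on $Y_0$ by $a$ general double points and $a\ell$ general simple points. So each has dimension $N-a\nu$ and covers $\cB(e;\alpha)$. In particular the $aP$ double points are independent. We conclude by applying Lemma~\ref{deg} to all layers in the same general coordinates.
\end{proof}

Below we write $N_1=N-a\nu$ and $x=N_1/\nu$. If $s$ is critical for $X$, then $s_1=s-aP$ is a rounding of $Px$, and $w=P_{h-1}N_1-s_1$ is a rounding of $g_{h-1}P_{h-1}x$.

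\begin{proposition}\label{one}
Let $h=1$, let $\alpha\ge4$ be an integer, and let $a=\ru{N/\nu}-\alpha+1>0$. Assume that $(\alpha-2)m\ge g+3$ and that $Y_0$ covers $\cB(\max\{10,2\alpha+1\};\alpha)$ with $a$ double points. If $am\ge\delta(Y_0)$, or if $\alpha=4$ and $m\ge g$, then $X$ is not defective.
\end{proposition}
\begin{proof}
Here $\alpha-2<x\le\alpha-1$. So $s_1\ge(\alpha-2)(m+1)$ and $(\alpha-2)g\le w\le(\alpha-1)g$. If $g\mid w$, take all $\alpha_j=\alpha-1$. Otherwise take $\alpha_j=\alpha-1$ for $j\le(\alpha-1)g-w$ and $\alpha_j=\alpha$ for the other indices, which gives $e=s_1-g+\alpha$. In both cases $\alpha_1=\alpha-1$ and
\[
e\ge(\alpha-2)(m+1)-g+\alpha\ge2\alpha+1.
\]
So the resulting set is admissible, and Lemmas~\ref{ell} and~\ref{red} apply.
\end{proof}

\begin{proposition}\label{large}
Assume that $m\ge g$. Let $a=\max\{0,\ru{N/\nu}-3\}$ if $\nu>5$, and $a=\ru{N/5}-4$ if $\nu=5$. If $Y_0$ covers $\cB(10;4)$ with $a$ double points, then $X$ is not $s$-defective for critical $s>m$.
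\end{proposition}
\begin{proof}
We have $s_1>m$, because $a=0$ or $x>2$. First let $h=1$. If $\nu=5$, then $g=2$, $16\le N_1\le20$ and $w\le8$. If $\nu>5$ and $a=0$, then $N_1\ge8g$ and $w\le3g$. In both cases Lemmas~\ref{ell} and~\ref{red} apply with all $\alpha_j=4$. In the remaining case $2m\ge g+3$, and we use Proposition~\ref{one}.

Now let $h\ge2$, and take the integers $\beta_i$ of Lemma~\ref{A1}. By Lemma~\ref{red}, we may replace $Y_0$ by a scroll of degree $N_1$ and type $\beta_0$. By Lemma~\ref{prod}, we may then replace each $Y_i$ with $i\le h-1$ in turn by a scroll of type $\beta_i$. Since $\beta_{h-1}>\ru{w/g_{h-1}}$, Lemma~\ref{ell} concludes the proof.
\end{proof}

\section{Adding a nonlinear factor}\label{sec:quad}

In this section $F\in\cC$ has dimension $f$, and $N=N(F)=(f+1)r$. We start with an induction on the degree, of the kind used in \cite{ABGO,Ba}.

\begin{lemma}\label{step}
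Let $p\ge1$, $d\ge2$, $n=f+p$ and $\kappa\ge0$. Assume that:
\begin{enumerate}
\item $F$ is not $k$-defective for $k\le\ru{N/(n+1)}$ and for $k\ge r+\kappa$;
\item $F\times\p^{p-1}_j$ is not $t$-defective for $t\ge n$ and $2\le j\le d$;
\item $r\ge f$ if $d\ge3$;
\item the following inequalities hold:
\begin{equation}\label{stepineq}
\begin{gathered}
Np(p+1)\ge2n(n+fp),\\
rp(f-1)(n+f+1)\ge2n\big(n^2-n+1+(n+1)\kappa\big).
\end{gathered}
\end{equation}
\end{enumerate}
Then $F\times\p^p_d$ is not defective.
\end{lemma}
\begin{proof}
We show by induction on $d$ that the standard triples for $D=F\times\p_d^{p-1}$ satisfy the conditions of Lemma~\ref{horace}. By \eqref{triple} and \eqref{stepineq} we have $t\ge n-1+fp\ge\epsilon+fp$. This gives (a).

Let $d=2$. From \eqref{triple},
\begin{align*}
(n+1)(u-r)&\ge N(p+1)\Big(1-\frac p{2n}\Big)-(n+1)r-(n^2-n+1)\\
&=\frac{rp(f-1)(n+f+1)}{2n}-(n^2-n+1).
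\end{align*}
So $u\ge r+\kappa$, which gives (c). For (b), spread the $u+\epsilon$ points evenly over the layers of $F\times\p^p$. Each layer receives at most $k=\ru{(u+\epsilon)/(p+1)}$ of them. Since $(n+1)(u+\epsilon)\le(p+1)N-fp$, we have $u+\epsilon+fk\le N$ and $k\le\ru{N/(n+1)}\le u$. So the conditions are independent, and the only coordinate point outside $D$ need not receive any of the $\epsilon$ points.

Let $d\ge3$. In degree $d-1$ we proved independence for the lower critical value, with at least $n-1$ of the points on $D$. That value is at least $u+\epsilon$, because $t\ge\epsilon$. This gives (b).

Let $A'=h^0(D,L-D)\ge Np(p+1)/2$. Then $t\le1+A'(p+2)/(3n)$. Moreover \eqref{stepineq} implies $rp(f-1)\ge n^2-n+1$. Hence
\[
(n+1)u-h^0(L-2D)=A'-t-n\epsilon\ge rpf-(n^2-n+1)\ge fp.
\]
For $d\ge4$, (c) follows by induction. For $d=3$ it follows from \eqref{split}, because $u+fk\ge N$ for $k=\min\{\rd{u/(p+1)},\ru{N/(n+1)}\}$.
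\end{proof}

When $p$ is large, too few points lie off $D$ and \eqref{stepineq} fails. We then specialize in codimension two, as in \cite{AB09}; see also \cite{BO}. The residual conditions come in pairs, and we control them as follows. Say that a space of pairs of sections has \emph{rank one} if any two of its elements are proportional over the function field.

\begin{lemma}\label{lov}
Let $Z$ be an irreducible projective variety and let $K\subset H^0(Z,L)^2$ have dimension $\kappa\le2t+1$. If all rank one subspaces of $K$ have dimension at most $t$, then vanishing at $t$ general points imposes $\min\{\kappa,2t\}$ conditions on $K$.
\end{lemma}
\begin{proof}
If $K$ has rank one, the statement is clear. Otherwise, evaluation at a general point defines a two-dimensional subspace of $K^*$. Take a very large finite family of these. By Lov\'asz's theorem \cite{Lo}, the largest number $\lambda$ of members whose sum is direct equals
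\[
\dim A+\sum_i\Big\lfloor\tfrac12\big(\dim(A+\langle\mathcal H_i\rangle)-\dim A\big)\Big\rfloor
\]
for some subspace $A\subset K^*$ and some partition $(\mathcal H_i)$ of the family.

If some $\mathcal H_i$ has at least $\kappa$ members, it spans $K^*$, and $\lambda\ge\rd{\kappa/2}$. Otherwise all but at most $\kappa^2$ members lie in parts that contribute zero, and so they meet $A$. The $2\times2$ minors of $A^\perp$ then vanish at more than $h^0(2L)$ general points. Thus $A^\perp$ has rank one, and $\lambda\ge\dim A\ge\kappa-t$.

If $\kappa\ge2t$, we get $\lambda\ge t$ in either case. If $\kappa<2t$, the $\kappa-2\lambda$ sections left by $\lambda$ points are killed by $t-\lambda\ge\kappa-2\lambda$ further points.
\end{proof}

In the next two propositions $X=F\times\p^q_2$, with $q\ge3f-3$ and $n=f+q$. We assume Theorem~\ref{main} in dimension less than $n$.

\begin{proposition}\label{two}
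If $f=2$, or $N\ge(f+2)(f+3)$, or $n+1\ge f(f+3)$, then $X$ is not defective.
\end{proposition}
\begin{proof}
Let $s$ be critical and write $s=t+\epsilon+u$ as in Lemma~\ref{A2}. Put $t$ points on $Z=F\times\p^{q-2}_2$, which is not $t$-defective because $t>f$. The blow-up of $X$ along $Z$ is a $\p^{q-1}$-bundle over $F\times\p^1$, with exceptional divisor $D=Z\times\p^1$. The space $I$ of sections vanishing on $Z$ has dimension $N(2q+1)$. It consists of $q-1$ layers equal to the system of $F\times\p^1_1$ and one layer equal to that of $F\times\p^1_2$. The first $q-1$ coordinate sections lie in $D$.

Let $K\subset I$ be defined by $u$ general double points and $\epsilon$ general double points of $D$. By Lemma~\ref{horace}(1) and Lemma~\ref{A2}(1), it suffices to prove two facts: these conditions are independent, and $t$ general fibres of $D\to Z$ impose $\min\{\dim K,2t\}$ conditions on $K$.

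For the first fact, assign at most $\rd r$ points to each of the first $q-1$ layers and at most $2\rd r$ to the last, with none of the $\epsilon$ points in the last. This is possible because $u+\epsilon\le N\le(q+1)\rd r$ and $\epsilon\le n-2\le(q-1)\rd r$. The layers receive at most $2N$, respectively $3N$, conditions. If $F$ has a linear factor $\p^m$, then $r<N/(m+1)$, so these numbers of double points are below the range \eqref{unb}. Hence the conditions are independent.

Next, $u$ general double points kill $F\times\p^1_2$. Indeed $u\ge3N/(f+2)$, and $u$ is outside the range \eqref{unb}. This is clear if $f=2$, and it follows from $u>f$ if $N\ge(f+2)(f+3)$. In the third case, if a factor $\p^m$ makes $F\times\p^1_2$ unbalanced, then $4(m+1)\ge3(f+3)$ by \eqref{size}, and so $u\ge4N/(f+3)\ge3N/(m+1)$.

Move the $u$ points to the last coordinate section. Then $K$ tends to a subspace of $K_0^{q-1}$, where $K_0\subset H^0(F,L)^2$ is the system on $F\times\p^1_1$ through $u+\epsilon$ general points. We will show that rank one subspaces of $K_0$ have dimension at most $N/3$. Degenerating under the torus of $\p^{q-2}$, it follows that those of $K_0^{q-1}$ have dimension at most $(q-1)\rd{N/3}\le t$. Lemma~\ref{lov} then gives the second fact.

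A rank one subspace of $K_0$ has the form $(f_0,f_1)J$, where $f_0,f_1$ are coprime sections of a line bundle $H$ and $J\subset H^0(L-H)$. The section $f_0v_0+f_1v_1$ vanishes at no more than $2h^0(H)-1$ of the points, and $J$ vanishes at the others. Suppose that $\dim J>N/3$. Then
\[
\dim J\le h^0(L-H)+2h^0(H)-1-(u+\epsilon).
\]
On two factors of degree $\ge3$, let $\lambda_1,\lambda_2$ be the ratios $h^0(L-H)/h^0(L)$, and let $\gamma^2=\lambda_1\lambda_2\in(\frac13,1]$. On each of these factors $h^0(H)+h^0(L-H)\le h^0(L)+1\le\frac54h^0(L)$. Hence
\[
\frac{h^0(L-H)+2h^0(H)}N\le\lambda_1\lambda_2+2(\tfrac54-\lambda_1)(\tfrac54-\lambda_2)\le\gamma^2+2(\tfrac54-\gamma)^2\le\tfrac54.
\]
Since $u+\epsilon\ge\frac{11}{12}N-1$, we get $\dim J\le N/3$, a contradiction.
\end{proof}

\begin{proposition}\label{mid}
If $f\ge3$, $N<(f+2)(f+3)$ and $n+1<f(f+3)$, then $X$ is not defective.
\end{proposition}
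\begin{proof}
Write $F=Z\times\p^m$ and take $c$ and $a$ as in Lemma~\ref{A3}. We apply Proposition~\ref{one} to $Y_0=Z\times\p^q_2$ with $\alpha=4c-1$. As $a\ge N(Z)\ge\delta(Y_0)$, we only have to show that $Y_0$ covers $\cB(8c-1;4c-1)$ with $a$ double points.

Split the linear forms on $\p^q$ as $U\oplus U'$, where $U=\langle u_0,\dots,u_{c-1}\rangle$. Put the double points on $\{U=0\}$ and the centre on $\{U'=0\}$, in the chart $u_0=1$. Let $y,z$ be affine coordinates on two factors of degree $\ge3$. For $x_2,x_3,\dots$ we take the other affine coordinates of $Z$, the functions $u_l-y^2u_{l-1}$ with $1\le l<c$, and a basis of $U'$. Modulo these we have $u_l\equiv y^{2l}$. With $W=H^0(Z,L)$, the conditions split into three groups.

On $W\otimes S^2U'$ we have $a$ general double points of $Z\times\p_2^{q-c}$. They are independent by induction and Lemma~\ref{A3}.

On $W\otimes S^2U$ we have the monomials of $\cB$ that do not involve $U'$. For each $x_j\notin U'$ with $j\ge2$, this space contains $x_ju_l\cdot\{1,y,z,yz\}$. Up to terms quadratic in $x_2,x_3,\dots$, these give all $\mu_ix_j$ with $i\le4c-1$. Modulo $x_2,x_3,\dots$, the space contains all $y^iz^k$ with $i\le4c-1$ and $k\le3$. Since $c\ge2$, their span contains the $\mu_i$ and $\mu_ix_1$ in $\cB$.

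On $W\otimes U\otimes U'$ we have the remaining conditions. Split this space into $q+1-c$ layers $W\otimes U$. Since $a\le N(Z)(q+1-c)/2$, each layer becomes $\Lambda\otimes U$, where $\Lambda\subset W$ is defined by at most $\ru{N(Z)/2}\le N(Z)-5$ general points. So $\Lambda$ contains elements of orders $0,2,3,5$ along the cuspidal curve $x_1=x_2=\dots=0$. Multiplying by the $u_l$, we obtain all orders $0,2,3,\dots,4c-1$, as required.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We argue by induction on $\dim X$. In Notation~\ref{not}, let $Y_0$ be the product of the nonlinear factors of $X\in\cC$, let $N=N(Y_0)$, and put $m=0$ if there is no linear factor. By Remark~\ref{rem:unb}, we only consider critical values $s>m$. By Theorem~\ref{base}, we may assume that $X$ has at least three factors, not all of dimension one.

\begin{proposition}\label{twofactors}
If $Y_0$ has two factors, then $X$ is not $s$-defective.
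\end{proposition}
\begin{proof}
If $g=2$, then $m\ge2$ and $N_{\max}\le N/4$. Let $a$ be as in Proposition~\ref{large}. If $a>0$, the left side of \eqref{B} is at most $3\ru{N/6}+2$ for $\nu>5$, and it is $3\ru{N/5}-1$ for $\nu=5$. Both are less than $3N/4$, so Proposition~\ref{large} applies.

Now let $Y_0=\p^q_d\times\p^{q'}_{d'}$ with $q\ge q'$ and $q\ge2$. Let $D$ be a hyperplane of the first factor, and let $(t,\epsilon,u)$ be the standard triple. On $Y_0$, put
\[
A=h^0(D,L),\quad A'=h^0(D,L-D),\quad N'=h^0(L-D),\quad N''=N'-A'.
\]
Let $E_0=0$ if $(d,q')=(3,1)$ and $E_0=\binom g2$ otherwise. Set
\[
E_{i+1}=(m_{i+1}+1)E_i+g_im_{i+1},\qquad k_i=\ru{P_i(u+\epsilon)/P},\qquad\epsilon_i=\ru{P_i\epsilon/P}.
\]
By Lemma~\ref{A5}, apart from one variety treated at the end, either Proposition~\ref{large} applies or $t>m$ and
\begin{gather}
(g+1)k_0+\tbinom g2\le N',\qquad\epsilon_0\le q,\label{C0}\\
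k_{i+1}+g_ik_i\le P_iN'\quad(0\le i<h),\label{C1}\\
t+g_h\epsilon+E_h\le PA'.\label{C2}
\end{gather}
We check the conditions of Lemma~\ref{horace}. Condition (a) holds by induction.

On $Y_i$, the number of sections of $L-2D$ singular at $k$ general points is at most
\begin{equation}\label{left}
\max\{0,\ P_iN''-(g_i+1)k+E_i\}.
\end{equation}
For $i=0$ this is \eqref{bc}, or \eqref{split} over a curve when $(d,q')=(3,1)$. It passes from $i$ to $i+1$ by \eqref{split}. Now \eqref{triple} and \eqref{C2} give (c).

For (b), note that $g_{i+1}\epsilon_{i+1}+E_{i+1}\le P_{i+1}A'$ implies
\begin{equation}\label{shadow}
\epsilon_{i+1}+(g_i-1)\epsilon_i+E_i\le P_iA',
\end{equation}
and hence $g_i\epsilon_i+E_i\le P_iA'$. So \eqref{C2} gives \eqref{shadow} for all $i<h$.

Consider at most $k_i$ double points on $Y_i$, of which at most $\epsilon_i$ are general double points of $D$ and the others are general. We prove by induction on $i$ that they are independent on $L-D$. For $i=0$ this follows from \eqref{bc} and \eqref{C0}, because any $q$ points of $\p^q$ lie on a hyperplane.

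On $Y_{i+1}$, deal the points cyclically to the layers, starting with those on $D$. In each layer the double points are independent. Say that $\epsilon'$ of them are on $D$. By \eqref{left}, the remaining system restricts to $D$ either injectively or with rank at least $P_iA'-g_i\epsilon'-E_i$. By \eqref{shadow}, this number is at least $\epsilon_{i+1}-\epsilon'$. In view of \eqref{C1}, the simple points on $D$ are therefore independent, and then so are the general ones. This proves (b).

The remaining variety is $\p^2_3\times\p^1_3\times\p^3$, with $s=22$ or $23$. The first value follows from \eqref{split}, as $22+3\cdot6\le40$. For the second, $(t,\epsilon,u)=(10,5,8)$. Give each of the four layers two general points and at most two points of $D$. On $L-2D$, each layer has $12$ sections and $14$ conditions, so it is killed. On $L-D$, it has $24$ sections and at most $23$ conditions, which are independent as above.
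\end{proof}

\subsection*{Proof of Theorem~\ref{main}}
By Proposition~\ref{twofactors}, we may assume that $Y_0$ has at least three factors.

\emph{Case 1: $m\ge g$.} Then $\nu\ge2g+1$. By Proposition~\ref{large} and Lemma~\ref{four}, it suffices to show that $Y_0$ covers $\cB(10;4)$ with $a=\ru{N/\nu}-3$ double points, when $a>0$.

Suppose that $Y_0=G\times\p^q_2$ with $q\ge2$, and let $D=G\times\p_2^{q-1}$. Then
\[
a\le N/(2g+1)\le N(D)/g\le qN(G)/2.
\]
Put the double points on $D$, where their traces are independent by induction. Put the centre off $D$. By Lemma~\ref{four}, $L-D$ covers $\cB(10;4)$, and $L-2D$ covers all of its monomials but $4q$. So the kernel in $L-D$ restricts to $D$ with rank at least $q(N(G)-4)\ge a$, and the $a$ residual points are independent on it.

Otherwise all quadratic factors are lines, and $N\ge N(\p^{g-2}_3\times\p^1_3\times\p^1_2)=2(g^3-g)$. Let $U$ be the span of the $4g+6$ coefficient functionals of $\cB(10;4)$. It contains a tangent space with codimension $3g+5$. For $g\ge5$ we have $(a+3g+6)(g+1)\le N$; when $g=5$, use that $N=240$ or $N\ge300$. If $T_a$ met $U$, then by Lemma~\ref{stat} $T_{a+3g+5}$ would meet that tangent space. This is impossible, because $Y_0$ is not defective.

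For $g=3$ we have $N_{\max}\le N/3$, with $N=48$ or $N\ge60$. For $g=4$ we have $N_{\max}\le2N/5$, with $N=120$, $N=144$ or $N\ge150$. So \eqref{B} holds unless $N=120$ and $\nu=9$. In that case $X=F\times\p^1_2$ with $F=\p^2_3\times\p^1_3\times\p^4$, and Lemma~\ref{step} applies with $f=7$, $r=25$ and $\kappa=0$.

\emph{Case 2: $m<g$ and $X=F\times\p^q_2$ with $q\ge2$.} We use $f$, $r$ and $n$ as in Section~\ref{sec:quad}. If $q\ge3f-3$, we apply Proposition~\ref{two} or~\ref{mid}.

If $f\ge3$ and $q\le3f-4$, we apply Lemma~\ref{step}, whose inequalities are given by Lemma~\ref{A4}(3). Its second condition holds by induction, and so does the first, with $\kappa=0$, unless $F=Z\times\p^m$ is unbalanced. In that case $f\ge17$ and $r\ge N(Z)-\dim Z$. Moreover $n\ge2m+1$ gives $\ru{N(F)/(n+1)}\le N(Z)-\dim Z$. So the first condition holds with $\kappa=n/2$.

If $f=q=2$, Lemma~\ref{step} applies with $\kappa=0$ when $N(F)\ge24$. In the two other cases we use Lemma~\ref{horace} with $\epsilon=0$. For $N(F)=16$ take $u=7$ and $t=12$ or $13$. For $N(F)=20$ take $u=9$ and $t=15$. All three conditions hold by induction.

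\emph{Case 3: $m<g$ and all quadratic factors are lines.} Write $X=F\times\p^q_d$. Here $\p^q_d$ is a quadratic factor if there is one, and a nonlinear factor of least dimension otherwise. Then $F\in\cC$ and $f\ge3$. By Lemma~\ref{A4} we have $r\ge2f+1$. So $F$ is not unbalanced, and hence it is not defective. The same bound gives \eqref{stepineq} for $p=1$ and $\kappa=0$. For $2\le p\le q$, Lemma~\ref{A4} gives $N(F)\ge2(f+2)^2\ge4(f+p)^2/p$, which again implies \eqref{stepineq}. We conclude by applying Lemma~\ref{step} for $p=1,\dots,q$ in turn, in all degrees from $2$ to $d$. \hfill\qedsymbol

\appendix
\section{Numerical Computations}\label{app}

The ratio $P_ig/g_i$ is non-decreasing in $g$ and in each $m_j$. So for $g\ge2$ we have
\begin{equation}\label{ratio}
P_ig/g_i\ge2^{i+1}/(i+2).
\end{equation}
For $i\le h-2$ we put $\ell_i=m_{i+2}+\dots+m_h\ge m$, so that $g_i+m_{i+1}+1=\nu-\ell_i$.

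\begin{lemma}\label{A1}
In Proposition~\ref{large}, let $h\ge2$. Put $\beta_i=\max\{2,\ru{P_ix+\frac12}\}$ for $i\le h-2$, and $\beta_{h-1}=\ru{P_{h-1}x}+1$. Then $\beta_0\le4$, $N_1\ge g\beta_0+6$, and
\[
\beta_{i+1}\le\min\{(m_{i+1}+1)\beta_i,\ P_iN_1-g_i\beta_i\}.
\]
\end{lemma}
\begin{proof}
We have $x\le3$, so $\beta_0\le4$. If $a=0$, then $N_1\ge8g\ge4g+6$. Otherwise $x>2$, and $N_1-g\beta_0>x(\ell+1)-\frac32g>5$. Next, $(m_{i+1}+1)\beta_i\ge P_{i+1}x+1$, which gives the first bound on $\beta_{i+1}$.

If $P_ix\le\frac12$, then $a=0$, and $\beta_{i+1}+g_i\beta_i\le P_iN/2+2+2g_i\le P_iN$. Otherwise
\[
\beta_{i+1}+g_i\beta_i<P_iN_1-P_ix\ell_i+\tfrac32g_i+2,
\]
so it suffices to prove $P_ix\ell_i\ge2g_i$. For $x>2$ this follows from $\ell_i\ge g$. For $a=0$ we have $\nu/\ell_i\le i+\frac72$, so $x\ell_i\ge8g/(i+\frac72)$, and \eqref{ratio} concludes the proof.
\end{proof}

\begin{lemma}\label{A2}
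In Proposition~\ref{two}, every critical $s$ is a sum $t+\epsilon+u$ of non-negative integers such that, with $\kappa=N(2q+1)-(n+1)u-n\epsilon$ and $N_Z=N\binom q2$:
\begin{enumerate}
\item either $\kappa\le2t$ and $(n-1)t+\epsilon\ge N_Z$, or $\kappa-2t\in\{0,1\}$ and $(n-1)t+\epsilon\le N_Z$;
\item $\epsilon\le n-2$, $\frac{11}{12}N-1\le u+\epsilon\le N$ and $t\ge(q-1)\rd{N/3}$;
\item $u\ge3N/(f+2)$, and $u\ge4N/(f+3)$ if $n+1\ge f(f+3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Theta=2s-N(q+2-f)$, $\Gamma=Nf(f-1)$ and $\chi=(n+1)s-N(X)$. Then $2\chi=(n+1)\Theta-\Gamma$ and $|\chi|\le n$. So $-1\le\Theta<\Gamma/(n+1)+2$. If $\Theta\ge0$, write $\Theta=j(n-1)+\epsilon'$ with $0\le\epsilon'\le n-2$. If $\Theta=-1$, put $j=\epsilon'=0$. Define
\[
t=s-N+j,\qquad\epsilon=\max\{0,\ \epsilon'-\max\{0,\chi\}\},\qquad u=N-j-\epsilon.
\]
Then $\kappa-2t=j(n-1)+\epsilon-\Theta$ and $(n-1)t+\epsilon-N_Z=\chi+\kappa-2t$. This proves (1).

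Since $n\ge4f-3$, we have $n^2-1\ge12f(f-1)$, and so $j<N/12+\frac12$. Also $t\ge\rd{(N_Z-n)/(n-1)}$. This is at least $(q-1)N/3$ when $N(q-1)(q-2f+2)\ge12(n-1)$. The latter fails only for $(f,q)=(2,3)$ with $N=16$ or $20$, where $t\ge10$ and $t\ge13$ respectively. This proves (2).

Let $k=j+\epsilon=N-u$. If $\epsilon=0$ or $j\ge n$, then $k\le N/6$ and (3) holds. Otherwise the definition of $\epsilon$ gives $(n+1)(j(n-1)+\epsilon)\le\Gamma$. Hence $k\le\Gamma/(n+1)$, which settles the case $n+1\ge f(f+3)$. Moreover
\[
k(k+3)\le j(3n-2)+\epsilon(n+1)\le\Gamma.
\]
If $N\ge(f+2)(f+3)$, this gives $k\le N(f-1)/(f+2)$. In the last case $(N,f)=(16,2)$, it gives $k\le4$.
\end{proof}

\begin{lemma}\label{A3}
Let $F\in\cC$ satisfy $f\ge3$ and $N<(f+2)(f+3)$. Then $F=Z\times\p^m$ with $m>3p$, where $p=\dim Z$. If $3f-3\le q\le f(f+2)$, let $c$ be the least integer with $(4c-3)m\ge p+q+3$, and let
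\[
a=\Big\lceil N(Z)\tbinom{q+2}2/(f+q+1)\Big\rceil-4c+2.
\]
Then $2\le c\le m$ and $N(Z)+m\le a\le N(Z)\binom{q-c+2}2/(p+q-c+1)$.
\end{lemma}
\begin{proof}
Since $N<4f^2$, there is a largest linear factor $\p^m$. For $p/2\le m\le3p$ we have $16(p-1)(m+1)\ge(f+2)(f+3)$: by convexity in $m$, it is enough to check the two endpoints. If $m<p/2$, induction on the number of factors gives $N(Z)\ge(p+2)(p+3)$, and again $N\ge(f+2)(f+3)$. So $m>3p$, and in particular $m\ge7$.

Clearly $c\ge2$. We claim that
\[
c<\frac{p+q+3}{4m}+\frac74\le\frac{m(q+2-p)}{q+f+1}.
\]
The middle term is linear in $q$ and the right side is concave. At $q=3f-3$ they are separated by $3$, and at $q=f(f+2)$ they are separated by $m-1$. This proves the claim, and also that $c\le m$. Now put
\[
R(k)=\frac{N(Z)\binom{k+2}2}{k+p+1}=\frac{N(Z)}2\Big(k+2-p+\frac{p(p-1)}{k+p+1}\Big).
\]
Then $a\le R(q)\big(1-\frac m{q+f+1}\big)\le R(q)-cN(Z)/2\le R(q-c)$. Finally, $\binom{q+2}2/(f+q+1)\ge(q+2-f)/2\ge m+1$ gives the lower bound on $a$.
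\end{proof}

\begin{lemma}\label{A4}
Let $F\in\cC$ have dimension $f\ge3$, and let its nonlinear part have dimension $f_0$. Assume that its linear factors have dimension less than $f_0+q$, and put $N=N(F)$.
\begin{enumerate}
\item If $q=1$, then $N\ge(f+1)(2f+1)$.
\item If $q\ge2$ and all nonlinear factors have degree $\ge3$ and dimension $\ge q$, then $N\ge2(f+2)^2$.
\item If $2\le q\le3f-4$, then \eqref{stepineq} holds with $p=q$ and $\kappa=0$. If $f\ge17$, it also holds with $\kappa=n/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The nonlinear part has at least $4f_0^2$ sections in (1), and at least $9(f_0-1)^2$ in (2), where $f_0\ge2q\ge4$. So it satisfies the stated bound. Adding a factor $\p^b$, with $b\le f_0$ in (1) or $b\le\frac32f_0$ in (2), multiplies the right side by at most $b+1$.

For (3), it suffices to prove
\begin{equation}\label{suff}
qN\ge2n(f+1),\qquad N\,\frac{f-1}{f+1}\ge\frac{2n^3}{q(n+f)},
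\end{equation}
with an extra factor $\frac32$ on the right of the second inequality if $f\ge17$.

Suppose that $q\le f/4$, so that $f\ge8$. If $F$ has $h$ linear factors, then $f\le(h+1)(f_0+1)q/2$. By \eqref{ratio},
\[
\frac Nf\ge4f_0\frac{2^{h+1}}{h+2}\ge\frac{16}9(h+1)(f_0+1)\ge\frac{32f}{9q}.
\]
As $n\le\frac54f$, this gives \eqref{suff} with the extra factor.

Suppose that $q\ge f/4$, and use $N\ge16(f-1)$. The first inequality is immediate. The right side of the second is $f\psi(q/f)$, where $\psi(\lambda)=2(1+\lambda)^3/(\lambda(2+\lambda))$. We have $\psi<7$ on $[\frac14,2]$ and $\psi\le\frac{128}{15}$ on $[\frac14,3]$. The left side is at least $7.2f$ for $f=4$, at least $\frac{128}{15}f$ for $f\ge5$, and at least $13f$ for $f\ge17$. For $f=3$ we have $r\ge8$ and $q\le5$, and \eqref{stepineq} holds by substitution.
\end{proof}

\begin{lemma}\label{A5}
In Proposition~\ref{twofactors}, let $g\ge3$. Then one of the following holds:
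\begin{enumerate}
\item $m\ge g$, and \eqref{B} holds for $Y_0$ with $a=\ru{N/\nu}-3$;
\item $t>m$, and \eqref{C0}, \eqref{C1} and \eqref{C2} hold;
\item $X=\p^2_3\times\p^1_3\times\p^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $A\ge\frac23(g^3-g)$, $N'=Ad/q\ge2g(g+1)$ and $A\le(g+1)A'/3$.

\emph{Step 1: if $t\ge\epsilon$, then \eqref{C0} holds, and so does \eqref{C1} for $i\le h-2$.}
First, $\epsilon\le2q+P-2\le qP$. By \eqref{triple} we have $\nu(u+\epsilon)=PN'-(t-\epsilon)$ and $t-\epsilon\ge PA/(\nu-1)-\nu$. Hence
\[
N'-(g+1)k_0\ge\frac{\ell N'}\nu+\frac{(g+1)A}{\nu(\nu-1)}-(g+1)\ge\frac23g(g+1)-(g+1)\ge\binom g2,
\]
where we used $3\ell(\nu-1)+g^2-1\ge\nu(\nu-1)$. For $i\le h-2$,
\[
k_{i+1}+g_ik_i<P_iN'(1-\ell_i/\nu)+g_i+1.
\]
Since $\nu/\ell_i\le g+i+3$, \eqref{ratio} gives $P_iN'\ell_i/\nu\ge g_i$, as required.

\emph{Step 2: if $(g+1)(g+m)\le A$, then \textup{(2)} holds.}
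Consider the inequality
\begin{equation}\label{H}
P_{h-1}A\ge(g_{h-1}+1)(\nu-1).
\end{equation}
It gives $t-\epsilon\ge mg_{h-1}$, hence $t>m$ and \eqref{C1} for $i=h-1$. For $h=1$ it is our assumption. It persists when a factor $\p^b$ with $b\le m$ is added, because the right side is multiplied by at most $1+\frac34b$.

By \eqref{triple}, inequality \eqref{C2} follows from
\begin{equation}\label{H'}
\frac A{\nu-1}+E_0+\Phi\le A',\qquad\text{where }\Phi=\frac{(\nu-1)(\nu-2)+1+E_h}P-E_0.
\end{equation}
For $h=1$, $\Phi$ equals $\varphi(g)=m+3g-2+\frac{(g-1)(g-3)}{m+1}$. For $h\ge2$, induction on $h$ gives
\begin{equation}\label{Phi}
\Phi\le\frac{gm_1+\varphi(g+m_1)}{m_1+1}\le\varphi(g).
\end{equation}
Our assumption implies $\frac A{g+m}+m\le\frac A{g+1}+1$. So it suffices to show that
\[
A'-E_0-\frac A{g+1}\ge\frac{(g+1)^2}2.
\]
If $(d,q')=(3,1)$, this follows from $A'\ge2g(g-1)$. Otherwise it follows from $A'\ge\frac52g(g-1)$ for $g\ge4$, and from $A'\ge16$ and $A\le\frac54A'$ for $g=3$.

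\emph{Step 3: the case $(g+1)(g+m)>A$.}
Now $m\ge g$, unless $A=16$ and $m=2$. Also $\nu\ge\nu_0=\rd{A/(g+1)}+2$. Since $N=A(q+d)/q$ and $N-N_{\max}\ge3N/(q+3)$, inequality \eqref{B} holds if
\[
(g+1)^2(q+d)/q+g+3\le3N/(q+3).
\]
This fails only for the thirteen tuples $(q,q';d,d')$ in the table, where $\nu_1$ is the least $\nu$ for which \eqref{B} holds.
\[
\begin{array}{c|cc||c|cc||c|cc}
&\nu_0&\nu_1&&\nu_0&\nu_1&&\nu_0&\nu_1\\\hline
(2,1;3,3)&6&8&(2,1;4,4)&8&7&(4,1;3,3)&15&16\\
(2,1;3,4)&7&9&(2,1;5,3)&8&6&(5,1;3,3)&22&21\\
(2,1;3,5)&8&8&(2,1;6,3)&9&6&(2,2;3,3)&10&10\\
(2,1;3,6)&9&8&(3,1;3,3)&10&12&&&\\
(2,1;4,3)&7&7&(3,1;3,4)&12&12&&&
\end{array}
\]

The cases with $h\ge2$ not covered by (1) are $(2,1;3,3)$ with $m=2$, $(2,1;3,4)$ with linear part $\p^1\times\p^3$, and $(3,1;3,3)$ with linear part $\p^1\times\p^5$. They satisfy \eqref{H}, which has to be checked only for $h=2$. They satisfy \eqref{H'} by the first bound in \eqref{Phi}. So (2) holds.

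The cases with $h=1$ not covered by (1) or (3) are listed below with their standard triples. Each of them satisfies $t>m$, $t\ge\epsilon$, \eqref{C1} and \eqref{C2}, so (2) holds by Step 1.
\[
\begin{array}{c|c|cc|l}
(q,q';d,d')&m&N'&A'&(t,\epsilon,u)\\\hline
(2,1;3,3)&2&24&12&(9,3,8)\\
(2,1;3,4)&3&30&15&(12,4,12),\ (13,5,11)\\
(2,1;3,4)&4&30&15&(14,0,17),\ (15,1,16)\\
(3,1;3,3)&5&40&24&(26,6,16)\\
(3,1;3,3)&6&40&24&(27,0,23),\ (28,1,22)\\
(4,1;3,3)&9&60&40&(56,11,26),\ (57,12,25)
\end{array}
\]
This completes the proof.
\end{proof}

\end{document}
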